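\documentclass[twocolumn,aps,pra]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Two qubits of a $W$ state violate Bell's inequality arbitrarily close to the algebraic maximum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A pair of qubits selected from a three-qubit $W$ state is known to give the value 3 (3.046 with optimized observables) in the Clauser-Horne-Shimony-Holt inequality. We show that the same pair, selected by the same local rule, gives values exponentially close to 4 as the number $s$ of settings per observer grows. The local weight of the $W$ state is at most $2/(1+2^{s-2})^2$, and no choice of projective measurements makes it decay faster than exponentially. We also determine all pure three-qubit states whose local weight can be made arbitrarily small. In the $W$ class, they are the one-excitation states whose amplitudes obey the triangle inequality.
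\end{abstract}

\maketitle

\section{Introduction}
\label{sec:I}

Let $A,a$ be observables with values $\pm1$ on one particle, let $B,b$ be such observables on a distant particle, and let $x=\pm1$. Local realism constrains their correlations by the Clauser-Horne-Shimony-Holt (CHSH) inequality \cite{Bell,CHSH},
\begin{equation}
|C(A,B)-xC(A,b)-xC(a,B)-C(a,b)|\le2 .
\label{CHSH}
\end{equation}
For a pair prepared in a quantum state, the left-hand side is at most $2\sqrt2$ \cite{Cirelson}. Its algebraic maximum is 4.

Cabello observed that a local realist must also apply (\ref{CHSH}) to pairs picked out of trios according to their predetermined values. For a Greenberger-Horne-Zeilinger (GHZ) state such pairs reach 4 \cite{CabGHZ}, but an observer cannot in general tell locally whether a qubit has been picked. For a $W$ state the selection is local, but the value obtained was 3, or 3.046 with optimized observables \cite{CabW}.

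Later work has measured the strength of such arguments by the \emph{local weight} $p_L$, the largest fraction of the runs that a local model can account for \cite{EPR2}. The values 3 and 3.046 are also the values of Mermin's expression for the $W$ state \cite{CabMermin}, and they give $p_L\le1/2$ and $p_L\lesssim0.477$. The $N$-qubit version of Cabello's argument gives $p_L\le N/2^{N-1}$ \cite{Heaney,Chaves}, which is small only for many qubits. Chained inequalities with $s$ settings give $p_L=O(1/s)$ for a Bell state \cite{EPR2,BKP}. They can be applied to the Bell pair left by a $\sigma_z$ measurement on a $W$ state, as is done for another purpose in Ref.~\cite{CWR}, and this readily gives $p_L=O(1/s)$ for $W$ too. On the other hand, Abramsky \emph{et al.} \cite{Abramsky} proved that finitely many projective measurements never give $p_L=0$ for a state in the $W$ class.

We call a state \emph{fully nonlocal} if $p_L$ can be made arbitrarily small. Among pure two-qubit states, only the maximally entangled ones are \cite{EPR2,PBG}. In higher dimensions there are others \cite{Renner}. For three qubits, sufficient conditions \cite{Almeida} and families of exact paradoxes \cite{Abramsky,deSilva} are known, but to our knowledge there is no characterization.

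In Sec.~\ref{sec:II}, we raise the CHSH value of the locally selected pair from 3 to arbitrarily near 4. In Sec.~\ref{sec:III}, we prove that the local weight of the $W$ state decays exponentially in $s$ and no faster. In Sec.~\ref{sec:IV}, we find all fully nonlocal pure states of three qubits. Section~\ref{sec:V} gives an inequality between directly measurable probabilities. All measurements in this paper are projective.

\section{The $W$ state approaches the algebraic maximum of the CHSH expression}
\label{sec:II}

Three distant qubits are prepared in the state
\begin{equation}
|W\rangle=\tfrac1{\sqrt3}\left(|{+}{-}{-}\rangle+|{-}{+}{-}\rangle+|{-}{-}{+}\rangle\right),
\end{equation}
with $\sigma_z|\pm\rangle=\pm|\pm\rangle$. We label a measurement outcome by the number $z\in\mathbb C\cup\{\infty\}$ for which its bra is proportional to $\langle-|+z\langle+|$. The other outcome of the same measurement is $z^\perp=-1/z^*$. The results $-1$ and $1$ of $Z=\sigma_z$ are thus the outcomes $0$ and $\infty$. The joint probability of three outcomes is
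\begin{equation}
P(z_1,z_2,z_3)=\frac{|z_1+z_2+z_3|^2}{3\prod_{q}(1+|z_q|^2)},
\label{P}
\end{equation}
extended to $\infty$ by continuity.

We say that a qubit \emph{carries} $z$ if $z$ is the predetermined outcome of the measurement $\{z,z^\perp\}$. By Eq.~(\ref{P}), three outcomes that add up to zero never occur together. For real $u,v$ with $u+v\ne0$, a local realist must therefore accept the rule
\begin{equation}
\begin{gathered}
\text{if one qubit carries $u$ and another carries $v$,}\\
\text{then the third carries $1/(u+v)$.}
\end{gathered}
\label{rule}
\end{equation}

We select the pair exactly as in Ref.~\cite{CabW}. In each trio one qubit, called $k$, has $Z=1$. The other two have $Z=-1$, that is, they carry $0$. They are called $i$ and $j$, with $(i,j,k)$ in cyclic order. Each observer can find out whether a qubit belongs to the pair by measuring $Z$ on it.

For $t>0$, let
\begin{equation}
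A(t)=\frac{2t\,\sigma_x+(t^2-1)\,\sigma_z}{t^2+1}.
\end{equation}
Its results $1$ and $-1$ are the outcomes $t$ and $-1/t$, and $A(1)=\sigma_x$. Fix an integer $m\ge0$, and give each observer the $2m+2$ settings $Z$ and $A(2^l)$, $l=-m,\dots,m$.

Let $x_k=\pm1$ be the value of $\sigma_x$ on qubit $k$, so that $k$ carries $x_k$. Since $j$ carries $0$, rule (\ref{rule}) shows that $i$ carries $x_k$. The same holds for $j$. This much is the reasoning of Refs.~\cite{CabW,CabMermin}.

Now suppose that all three qubits carry $x_kt$. Rule (\ref{rule}) with $u=v=x_kt$ shows that all three carry $x_k/(2t)$. Moreover, whichever qubit we look at, one of the other two carries $0$ and the remaining one carries $x_k/(2t)$. A second use of the rule shows that all three carry $2x_kt$. Starting from $t=1$, we thus climb the ladder
\begin{equation}
1\to\tfrac12\to2\to\tfrac14\to4\to\dots\to2^{-m}\to2^m .
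\end{equation}
For either sign of $x_k$, this means that the predetermined values satisfy
\begin{equation}
A_q(2^l)=x_k\qquad(q=1,2,3;\ |l|\le m).
\label{ladder}
\end{equation}

Put $R=2^m$. In inequality (\ref{CHSH}) we choose $A=Z_i$, $a=a_i=A_i(R)$, $B=Z_j$, $b=b_j=A_j(1/R)$, and $x=x_k$. The sign $x_k$ varies from trio to trio, so it belongs inside the averages:
\begin{equation}
\beta=\langle Z_iZ_j\rangle-\langle x_kZ_ib_j\rangle-\langle x_ka_iZ_j\rangle-\langle a_ib_j\rangle .
\end{equation}
Each trio contributes $\pm2$, and hence local realism requires $|\beta|\le2$.

From $Z_i=Z_j=-1$ and Eq.~(\ref{ladder}),
\begin{equation}
\langle Z_iZ_j\rangle=1,\qquad
\langle x_kZ_ib_j\rangle=\langle x_ka_iZ_j\rangle=-1 .
\label{three}
\end{equation}
The fourth correlation is obtained, as in Ref.~\cite{CabW}, by conditioning on $Z_k=1$. Whichever qubit is $k$, this result leaves the other two in $|{-}{-}\rangle$. Since $\langle-|A(t)|-\rangle=(1-t^2)/(1+t^2)$,
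\begin{equation}
\langle a_ib_j\rangle=-\left(\frac{R^2-1}{R^2+1}\right)^2 .
\end{equation}
Altogether,
\begin{equation}
\beta=3+\left(\frac{4^m-1}{4^m+1}\right)^2>4-4^{1-m}.
\label{beta}
\end{equation}
For $m=0$ we recover the observables and the value 3 of Ref.~\cite{CabW}. For $m=1,2,3$ we get $3.36$, $3.78$, and $3.94$ to two decimals, and $\beta\to4$ as $m\to\infty$.

\section{Why a ladder?}
\label{sec:III}

One reason is that all the observables above are elements of reality \cite{EPR} in the sense used in Ref.~\cite{CabW}. For any qubit, one of the other two has $Z=-1$. Given that result, a measurement of $A(1/t)$ on the remaining qubit predicts $A(t)$ with certainty. Ladders of such predictions were introduced by Hardy and coworkers for two qubits, where they lead to a contradiction in less than half of the runs \cite{Boschi}.

The main reason is that the ladder converges as fast as possible, up to the constant in the exponent. Like the value in Ref.~\cite{CabW}, $\beta$ is inferred under local realism and does not describe the statistics of a two-qubit state. We therefore state this result in terms of the local weight, which depends only on observable probabilities.

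An \emph{assignment} $(S_1,S_2,S_3)$ lists the outcomes carried by each qubit, one for each measurement. For a finite set of measurements, $p_L$ is the largest total mass of a positive measure $\mu$ on assignments such that
\begin{equation}
\mu(z_1\in S_1,\ z_2\in S_2,\ z_3\in S_3)\le P(z_1,z_2,z_3)
\label{mu}
\end{equation}
for all outcomes. Let $p_L(s)$ be its infimum over all choices of $s$ measurements per qubit. We shall prove that, for the $W$ state and every $s\ge2$,
\begin{equation}
e^{-80s-10}\le p_L(s)\le\frac{2}{(1+2^{s-2})^2}.
\label{rate}
\end{equation}

For the upper bound, half of the ladder is enough. Now let $R=2^{(s-2)/2}$ and
\begin{equation}
L=\{R,\ R/2,\ R/4,\ \dots,\ 1/R\}.
\label{L}
\end{equation}
The $s$ settings are $Z$ and $A(t)$, $t\in L$. Their outcomes are $0$, $\infty$, and $\pm t$ for $t\in L$. By (\ref{mu}), an assignment of positive mass contains no impossible event. It therefore has qubits $i,j,k$ as before, and it obeys rule (\ref{rule}). If $k$ carries $u$, with $|u|\in L$, then $i$ and $j$ carry $1/u$. If also $u>1/R$, it follows that $k$ carries $u/2$.

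Qubit $k$ carries one of the outcomes $R$ and $-1/R$ of $A(R)$. In the first case it also carries $1/R$, by repeated halving. Hence $i$ and $j$ both carry $R$ or both carry $-R$, while $k$ carries $\infty$. There are six such events, and each has probability $1/[3(1+R^2)^2]$. Their sum is the upper bound in (\ref{rate}). For $s=3,4,5$ it equals $2/9$, $2/25$, and $2/81$.

For the lower bound, take any $3s$ measurements. For each, let $r\in[0,1]$ be the smaller of the moduli of its two outcomes. The function $f(\rho)=\sum_{r>\rho}\rho/r$ satisfies $\int_0^1f(\rho)\,d\rho/\rho\le3s$. So there is a $\rho\in[e^{-10s-1},e^{-1}]$ with $f(\rho)<1/3$. Call a measurement \emph{polar} if $r\le\rho$. Every other measurement has $r>3\rho$.

Multiply all outcomes by a common random phase, which leaves Eq.~(\ref{P}) unchanged. The smaller outcome of a nonpolar measurement then has $|\mathrm{Re}\,z|<3\rho$ with probability $(2/\pi)\arcsin(3\rho/r)\le3\rho/r$. These probabilities add up to less than 1. Since $z^\perp=-z/|z|^2$, there is a phase for which every nonpolar measurement has an outcome with $\mathrm{Re}\,z\ge3\rho$. Assign that outcome. For polar measurements, assign the larger outcome on qubit 1 and the smaller one on qubits 2 and 3.

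Apart from the polar outcomes of qubit 1, all assigned outcomes satisfy $\mathrm{Re}\,z\ge-\rho$, $|z|\le1/(3\rho)$, and $1+|z|^2\le\rho^{-2}$. If $z_1$ is nonpolar, then $\mathrm{Re}(z_1+z_2+z_3)\ge\rho$, so $P\ge\rho^8/3$. If $z_1$ is polar, then $|z_1|\ge1/\rho$ and $|z_1+z_2+z_3|\ge|z_1|/3$, so $P\ge\rho^4/54\ge\rho^8/3$. This single assignment can therefore be given the mass $\rho^8/3>e^{-80s-10}$, which proves (\ref{rate}).

No choice of measurements on a Bell state gives exponential decay. A random unit vector $\mathbf n$ satisfies $|\mathbf n\cdot\mathbf a|<1/(3s)$ with probability $1/(3s)$ for each of the $2s$ measurement axes $\mathbf a$, so some $\mathbf n$ does so for none. Assign the outcomes on the side of $\mathbf n$ to one qubit of a singlet, and those on the side of $-\mathbf n$ to the other. Each assigned pair of outcomes has probability $|\mathbf a-\mathbf b|^2/8\ge1/(18s^2)$, and hence $p_L\ge1/(18s^2)$.

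The upper bound extends to the $N$-qubit $W$ state, whose amplitude is proportional to $z_1+\dots+z_N$. There, if $k$ carries $u$, the other $N-1$ qubits carry $1/u$, and so $k$ carries $u/(N-1)$. A ladder of ratio $N-1$, with $R^2=(N-1)^{s-2}$, ends in $2N$ events of probability $(1+R^2)^{1-N}/N$. Thus, for $N\ge3$,
\begin{equation}
p_L(s)\le2\left[1+(N-1)^{s-2}\right]^{1-N}.
\end{equation}
This is below the bound $N/2^{N-1}$ of Refs.~\cite{Heaney,Chaves} for every $s\ge2$.

\section{Why $W$, and which other states?}
\label{sec:IV}

The equality of the three amplitudes of $W$ is not needed for its local weight to vanish. We shall prove the following.

\emph{A pure three-qubit state is fully nonlocal if and only if, up to local unitaries, it is one of these:}

(i) \emph{a Bell state of two qubits times a state of the third;}

(ii) \emph{$c_1|{+}{-}{-}\rangle+c_2|{-}{+}{-}\rangle+c_3|{-}{-}{+}\rangle$, where each $c_q$ is positive and at most the sum of the other two;}

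(iii) \emph{a multiple of $|u_1u_2u_3\rangle+|v_1v_2v_3\rangle$, where $u_q,v_q$ are nonparallel unit vectors whose overlaps $\gamma_q=\langle v_q|u_q\rangle$ satisfy}
\begin{equation}
|\gamma_1|^2+|\gamma_2|^2+|\gamma_3|^2+2\,\mathrm{Re}(\gamma_1\gamma_2\gamma_3)\le1 .
\label{gram}
\end{equation}

Reference~\cite{Abramsky} showed that an exact paradox requires two product terms of equal weight, as in (iii). For nonnegative $\gamma_q$, condition (\ref{gram}) reads $\sum_q\arcsin\gamma_q\le\pi/2$, which also appears there as a necessary condition. Our use of hemispheres below follows that work.

We rely on the classification of D\"ur, Vidal, and Cirac \cite{DVC}. Up to local unitaries, a pure three-qubit state either has a qubit that factors out or takes one of the forms
\begin{gather}
c_0|{-}{-}{-}\rangle+c_1|{+}{-}{-}\rangle+c_2|{-}{+}{-}\rangle+c_3|{-}{-}{+}\rangle,
\label{Wclass}\\
\lambda|u_1u_2u_3\rangle+\lambda'|v_1v_2v_3\rangle .
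\label{Gclass}
\end{gather}
Here $c_0\ge0$, $c_1,c_2,c_3>0$, $\lambda\ge\lambda'>0$, and $u_q,v_q$ are nonparallel unit vectors. In this section $P$ refers to the state under discussion, and outcomes are also written as vectors $x,y,w$.

\subsection{No other state is fully nonlocal}

Suppose that the amplitude has no zero on a product of three closed Bloch hemispheres. By compactness, $P\ge\delta>0$ there. Every measurement has an outcome in a given closed hemisphere, so $p_L\ge\delta$ for every set of measurements. We find such hemispheres for each state not in the list. For nonparallel unit vectors $e,f$, the set
\[
H(e,f)=\{x:\ |\langle x|f\rangle|\le|\langle x|e\rangle|\}
\]
is a closed hemisphere on which $\langle x|e\rangle\neq0$.

If one qubit factors out and the pair is not maximally entangled, center the hemispheres on the state of that qubit and on the two leading Schmidt vectors.

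For the state (\ref{Wclass}), the amplitude is proportional to $c_0+\sum_qc_qz_q$. If $c_0>0$, use the hemisphere $|z|^2-1\le2\kappa\,\mathrm{Re}\,z$ for each qubit. On it $\mathrm{Re}\,z\ge\kappa-\sqrt{1+\kappa^2}$, so there is no zero when $\kappa$ is large. If $c_0=0$ and, say, $c_1>c_2+c_3$, use $|z_1|\ge1$ and $|z_2|,|z_3|\le1$.

For the state (\ref{Gclass}) with $\lambda>\lambda'$, use $H(u_q,v_q)$.

There remains the case in which $\lambda=\lambda'$ and (\ref{gram}) fails. The Hermitian matrix
\begin{equation}
G=\begin{pmatrix}1&-\gamma_3&-\gamma_2^*\\-\gamma_3^*&1&-\gamma_1\\-\gamma_2&-\gamma_1^*&1\end{pmatrix}
\end{equation}
then has negative determinant. Its quadratic form is therefore negative on some vector with components $r_qe^{i\theta_q}$, $r_q\ge0$. Multiply $u_3$ by $e^{i(\theta_2-\theta_1)}$, and $u_1,u_2$ by the cyclically permuted phases. The state is unchanged. Writing $\mathrm{Re}\,\gamma_q=\cos\alpha_q$ for the new overlaps, with $0<\alpha_q<\pi$, we have
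\begin{multline}
r_1^2+r_2^2+r_3^2-2r_2r_3\cos\alpha_1\\-2r_3r_1\cos\alpha_2-2r_1r_2\cos\alpha_3<0 .
\end{multline}
This forces $\alpha_1+\alpha_2+\alpha_3<\pi$. Otherwise we could decrease the angles until their sum is $\pi$, without increasing the left-hand side. But that side would then equal $|r_1-r_2e^{i\alpha_3}-r_3e^{-i\alpha_2}|^2\ge0$.

Let $e_q$ and $f_q$ be the normalizations of $u_q+v_q$ and $u_q-v_q$, and let $T_q=\tan(\alpha_q/2)$. Then $u_q$ and $v_q$ equal $\cos(\alpha_q/2)(e_q\pm T_qf_q)$. For outcomes $x_q\in H(e_q,f_q)$, the amplitude is a nonzero multiple of
\[
1+\omega_1\omega_2+\omega_2\omega_3+\omega_3\omega_1,\qquad
\omega_q=T_q\frac{\langle x_q|f_q\rangle}{\langle x_q|e_q\rangle}.
\]
It cannot vanish, because $|\omega_q|\le T_q$, and $\sum_q\alpha_q<\pi$ implies $T_1T_2+T_2T_3+T_3T_1<1$.

\subsection{Pairs of outcomes that no qubit can carry}

States (i) are fully nonlocal by Refs.~\cite{EPR2,BKP}. For a state (ii) or (iii), suppose that $p_L\ge\delta>0$ for every finite set of measurements. The assignments for all measurements form a compact product space. The positive Radon measures of mass $\delta$ on it form a weak-$*$ compact set, in which each condition (\ref{mu}) is closed. Hence a single measure $\mu$ of mass $\delta$ satisfies (\ref{mu}) for all outcomes. We shall show that no such measure exists.

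The state is real in suitable local bases. For (iii), take bases in which $v_q=u_q^*$. These exist because the antilinear map exchanging $u_q$ and $v_q$ is an antiunitary involution. From now on we use only real outcomes, which form a circle for each qubit.

Write the amplitude of outcomes $y,w,x$ on qubits $1,2,3$ as $y^TM_xw$, where $M_x$ is a real $2\times2$ matrix. For two outcomes $x,x'$ of qubit 3, define
\begin{equation}
g=M_{x'}^TM_x,\qquad\Delta(x,x')=(\mathrm{tr}\,g)^2-4\det g .
\end{equation}
If $\Delta<0$, then $g$ is conjugate to a multiple of a rotation by an angle $\vartheta$, with $4\cos^2\vartheta=(\mathrm{tr}\,g)^2/\det g$. If moreover $\vartheta/\pi$ is irrational, every forward orbit of $g$ is dense in the circle.

Assume this is so, and consider the event $x,x'\in S_3$, $w\in S_2$. The triple $((M_xw)^\perp,w,x)$ is impossible, so $M_xw\in S_1$ almost everywhere on this event. The triple $(M_xw,(gw)^\perp,x')$ is also impossible, so $gw\in S_2$. By iteration, $g^nw\in S_2$ for all $n\ge0$. The mass of the event is thus at most $\inf_nP(M_xw,g^nw,x)$. This infimum is zero, because the orbit is dense and the amplitude, being a real linear function of the second outcome, has a zero on the circle. The same holds with $w^\perp$ in place of $w$. Hence $\mu(x,x'\in S_3)=0$.

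Rational angles can be avoided. For fixed $\kappa\in[0,4)$, the function $(\mathrm{tr}\,g)^2-\kappa\det g$ is a trigonometric polynomial in the angles of $x$ and $x'$. It is positive when $x=x'$ and $M_x\ne0$, so its zero set is Lebesgue null. Draw a sequence of real measurements independently and uniformly. With probability one, their outcomes form a dense set $D$, closed under $\perp$, such that
\begin{equation}
\Delta(x,x')<0\ \Longrightarrow\ \mu(x,x'\in S_3)=0
\label{excl}
\end{equation}
whenever $x,x'\in D$ belong to different measurements. We fix a $D$ for which the corresponding statement holds on all three qubits. Since $D$ is countable, almost every assignment obeys all these exclusions at once.

\subsection{States (ii) are fully nonlocal}

Let $c_1$ be the largest amplitude, and return to the labels $z$. Up to normalization,
\[
M_z=\begin{pmatrix}c_3z&c_2\\c_1&0\end{pmatrix},
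\]
so $\mathrm{tr}\,g=c_3^2zz'+c_1^2+c_2^2$ and $\det g=c_1^2c_2^2$. Apply (\ref{excl}) to $z=t$ and $z'=-1/t'$, for distinct positive $t,t'\in D$. It shows that $t\in S_3$ implies $t'\in S_3$ whenever
\begin{equation}
\frac{(c_1-c_2)^2}{c_3^2}<\frac t{t'}<\frac{(c_1+c_2)^2}{c_3^2}.
\end{equation}
Since $c_1\le c_2+c_3$, this range contains an interval $(1,1+\epsilon)$. So does the corresponding range for qubit 2. The range for qubit 1 contains an interval $(1-\epsilon,1)$.

By taking small steps, we see that among the positive points of $D$ the sets $S_2$ and $S_3$ are closed downwards and $S_1$ is closed upwards. Almost every assignment therefore has thresholds $\tau_q\in[0,\infty]$ such that $S_q\supset D\cap I_q$, where
\begin{align*}
I_1&=(-\infty,-1/\tau_1)\cup(\tau_1,\infty),\\
I_q&=(-1/\tau_q,0)\cup(0,\tau_q)\qquad(q=2,3).
\end{align*}

If an open box with rational endpoints contains a zero of $P$, then by (\ref{mu}) it lies inside $I_1\times I_2\times I_3$ only on a set of mass zero. So, almost everywhere, $\sum_qc_qz_q$ has no zero on $I_1\times I_2\times I_3$. This requires
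\begin{equation}
c_2\tau_2+c_3\tau_3\le\frac{c_1}{\tau_1},\qquad
\frac{c_2}{\tau_2}+\frac{c_3}{\tau_3}\le c_1\tau_1 .
\label{thr}
\end{equation}

If $\tau_1$ is $0$ or $\infty$, then (\ref{thr}) makes all three $I_q$ the same half-line. This has mass zero, since $P(0,0,0)=0$ and $P$ is continuous. Otherwise all three thresholds are finite and positive. Multiplying the inequalities (\ref{thr}) and using the Cauchy-Schwarz inequality gives
\[
(c_2+c_3)^2\le(c_2\tau_2+c_3\tau_3)\Big(\frac{c_2}{\tau_2}+\frac{c_3}{\tau_3}\Big)\le c_1^2 .
\]
This is possible only if $c_1=c_2+c_3$ and $\tau_2=\tau_3=1/\tau_1$.

In that case, for $0<t<t'$, the event $t<\tau_2<t'$ has mass at most $P(-t',t,t)\le c_1^2(t'-t)^2$. A compact part of $(0,\infty)$ is covered by $O(1/\epsilon)$ open intervals of length $\epsilon$. The mass with which $\tau_2$ lies in it is thus $O(\epsilon)$ for every $\epsilon$, and hence zero. We conclude that $\mu=0$, a contradiction.

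\subsection{States (iii) are fully nonlocal}

Let $x,x'$ be an orthonormal real basis, and put $h=x^Tu_3$ and $h'=x'^Tu_3$. Neither vanishes, because $u_3$ and $u_3^*$ are independent. Up to normalization, $M_x=h\,u_1u_2^T+\mathrm{c.c.}$, and $\gamma_q=u_q^Tu_q$. The relations $|h|^2+|h'|^2=1$ and $h^2+h'^2=\gamma_3$ give $\mathrm{Re}(hh'^*)=\mathrm{Re}(hh'\gamma_3^*)$. Therefore
\begin{align}
\mathrm{tr}\,g&=2\,\mathrm{Re}\left[hh'(\gamma_1\gamma_2+\gamma_3^*)\right],\\
\det g&=|hh'|^2(1-|\gamma_1|^2)(1-|\gamma_2|^2)>0 .
\end{align}
Condition (\ref{gram}) is equivalent to
\[
|\gamma_1\gamma_2+\gamma_3^*|^2\le(1-|\gamma_1|^2)(1-|\gamma_2|^2),
\]
so $\Delta(x,x^\perp)\le0$ for every $x$. Rotating the basis by $\pi/2$ reverses the sign of the trace. Hence the trace vanishes for some $x$, and there $\Delta<0$. Being a trigonometric polynomial, $\Delta(x,x^\perp)$ is then negative except at finitely many points.

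Near any other point, two distinct outcomes $x,y\in D$ satisfy $\Delta(x,y^\perp)<0$. By (\ref{excl}), $x\in S_3$ then implies $y\in S_3$. Within $D$, membership in $S_3$ is therefore constant on each arc between exceptional points. Since (\ref{gram}) is symmetric, the same is true of $S_1$ and $S_2$. Only finitely many patterns of arcs are possible, so one of them has positive mass $\delta'$.

Let $K_q$ be the union of the closed arcs carried by qubit $q$ in that pattern. By (\ref{mu}) and continuity, $P\ge\delta'$ on $K_1\times K_2\times K_3$. The closed sets $K_q$ and $K_q^\perp$ cover the circle, which is connected, so they meet. In particular, $K_3$ contains an orthogonal pair $x,x'$. Let $g$ be the matrix for this pair.

For $w\in K_2$, the impossible triples used above show that $(M_xw)^\perp\notin K_1$, hence $M_xw\in K_1$, and hence $(gw)^\perp\notin K_2$. Thus $g$ maps $K_2$ into the complement of $K_2^\perp$, which is an open subset of $K_2$. By compactness, so does every matrix close to $g$. Since $\det g>0$ and $\Delta\le0$, some of these matrices are conjugate to multiples of irrational rotations. Their orbits are dense, so $K_2$ is the whole circle. But then the amplitude has a zero on $K_1\times K_2\times K_3$. This contradiction completes the classification.

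\section{Experimental CH-type inequality}
\label{sec:V}

In an experiment the zeros behind rule (\ref{rule}) hold only approximately. They must therefore enter the test as measured terms, in the manner of the Clauser-Horne (CH) inequality \cite{CH,CabW}.

Take the $s$ settings defined by Eq.~(\ref{L}). For a fixed $k\in\{1,2,3\}$, let $P_k(z,z';z'')$ be the probability that qubit $k$ gives $z''$ and the other two, in cyclic order, give $z$ and $z'$. Define
\begin{align}
\mathcal B_k={}&P_k(0,0;\infty)-P_k(R,R;\infty)-P_k(-R,-R;\infty)\nonumber\\
&-\sum_{u\in L\cup\{-1/R\}}\left[P_k(-u,0;u)+P_k(0,-u;u)\right]\nonumber\\
&-\sum_{u\in L\setminus\{1/R\}}P_k(1/u,1/u;-2/u).
\end{align}
The two sums list the events excluded in the proof of the upper bound in (\ref{rate}). By that proof, an assignment that contains the first event and none of those in the sums contains the second or the third event. Every local model therefore satisfies
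\begin{equation}
\mathcal B=\mathcal B_1+\mathcal B_2+\mathcal B_3\le0 .
\label{CHtype}
\end{equation}
No selection of pairs and no perfect correlation is assumed here.

The three positive terms are exclusive outcomes of one measurement, so $\mathcal B\le1$ in any theory. For the $W$ state all terms in the sums vanish, and
\begin{equation}
\mathcal B_W=1-\frac2{(1+2^{s-2})^2}.
\end{equation}
This is $7/9$, $23/25$, and $79/81$ for three, four, and five settings. The CH expression of Ref.~\cite{CabW}, whose positive part also equals 1 on the $W$ state, takes the value $1/4$.

White noise gives $\mathcal B=-(9s-3)/8$. A $W$ state mixed with white noise thus violates (\ref{CHtype}) when its visibility exceeds $(9s-3)/(9s-3+8\mathcal B_W)$. This is about $0.79$ for $s=3$ and $0.82$ for $s=4$. Mermin's inequality tolerates more noise, but for the $W$ state it cannot certify a local weight much below $1/2$.

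\section{Conclusions}

Selecting the pair by a local rule does not keep the CHSH value away from 4. With the $W$ state, and using only elements of reality, the value (\ref{beta}) approaches 4 exponentially fast in the number of settings. In observable terms, the local weight of the $W$ state is $e^{-\Theta(s)}$, whereas that of a Bell state is at least $1/(18s^2)$. The triangle inequality and condition (\ref{gram}) decide which genuinely entangled pure three-qubit states are fully nonlocal.

The constants in the two exponents of (\ref{rate}) do not match, and the exact rate remains open. Our classification concerns models that are local for all three observers. We have not treated models in which two observers share a nonlocal resource \cite{Almeida}.

\begin{thebibliography}{99}
\bibitem{Bell} J. S. Bell, Physics {\bf 1}, 195 (1964).
\bibitem{CHSH} J. F. Clauser, M. A. Horne, A. Shimony, and R. A. Holt, Phys. Rev. Lett. {\bf 23}, 880 (1969).
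\bibitem{Cirelson} B. S. Cirel'son, Lett. Math. Phys. {\bf 4}, 93 (1980).
\bibitem{CabGHZ} A. Cabello, Phys. Rev. Lett. {\bf 88}, 060403 (2002).
\bibitem{CabW} A. Cabello, \emph{Two qubits of a $W$ state violate Bell's inequality beyond Cirel'son's bound}, arXiv:quant-ph/0205183.
\bibitem{EPR2} A. C. Elitzur, S. Popescu, and D. Rohrlich, Phys. Lett. A {\bf 162}, 25 (1992).
\bibitem{CabMermin} A. Cabello, Phys. Rev. A {\bf 65}, 032108 (2002).
\bibitem{Heaney} L. Heaney, A. Cabello, M. F. Santos, and V. Vedral, New J. Phys. {\bf 13}, 053054 (2011).
\bibitem{Chaves} R. Chaves and J. B. Brask, \emph{Feasibility of loophole-free nonlocality tests with a single photon}, arXiv:1110.3721.
\bibitem{BKP} J. Barrett, A. Kent, and S. Pironio, Phys. Rev. Lett. {\bf 97}, 170409 (2006).
\bibitem{CWR} X. Coiteux-Roy, E. Wolfe, and M.-O. Renou, Phys. Rev. A {\bf 104}, 052207 (2021).
\bibitem{Abramsky} S. Abramsky, R. S. Barbosa, G. Car\`u, N. de Silva, K. Kishida, and S. Mansfield, \emph{Minimum quantum resources for strong non-locality}, arXiv:1705.09312.
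\bibitem{PBG} S. Portmann, C. Branciard, and N. Gisin, Phys. Rev. A {\bf 86}, 012104 (2012).
\bibitem{Renner} M. J. Renner, E. P. Lobo, A. Konderak, R. Augusiak, and A. Ac\'{\i}n, \emph{All pure entangled states can lead to fully nonlocal correlations}, arXiv:2604.26605.
\bibitem{Almeida} M. L. Almeida, D. Cavalcanti, V. Scarani, and A. Ac\'{\i}n, \emph{Multipartite fully-nonlocal quantum states}, arXiv:0911.3559.
\bibitem{deSilva} N. de Silva, S. Jana, and M. Yin, \emph{A classification program for nonlocality paradoxes of three qubits}, arXiv:2508.14673.
\bibitem{EPR} A. Einstein, B. Podolsky, and N. Rosen, Phys. Rev. {\bf 47}, 777 (1935).
\bibitem{Boschi} D. Boschi, S. Branca, F. De Martini, and L. Hardy, Phys. Rev. Lett. {\bf 79}, 2755 (1997).
\bibitem{DVC} W. D\"ur, G. Vidal, and J. I. Cirac, Phys. Rev. A {\bf 62}, 062314 (2000).
\bibitem{CH} J. F. Clauser and M. A. Horne, Phys. Rev. D {\bf 10}, 526 (1974).
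\end{thebibliography}

\end{document}
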